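# A short proof of the belted sum decomposition theorem for fully augmented links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan, Ransom, Spyropoulos, Trapp and Ziegler proved that a fully augmented link complement decomposes canonically, under belted sum, into $b$-prime fully augmented links and Borromean rings. We give a short proof of this theorem, of their three criteria for $b$-primality, and of their classification of thrice-punctured spheres. It uses only the standard polyhedral decomposition and the elementary geometry of the thrice-punctured sphere.

## 1. Results

### Definitions

We follow [MRSTZ]. A *fully augmented link* (FAL) is a hyperbolic link $L$ obtained from a link diagram by encircling each twist region with a *crossing circle* and deleting all full twists. A crossing circle is *twisted* if a half-twist remains, and *flat* otherwise. The other components are *knot circles*.

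Let $n$ be the number of crossing circles and let $M=S^3\setminus L$. The manifold $M$ has an isometric reflection $\iota$, whose fixed set $R$ is the *reflection surface*. The FALs with $n=2$ are the Borromean rings with zero, one or two half-twists. The last is called *fully twisted*.

A *pants* is a properly embedded, totally geodesic thrice-punctured sphere. Every essential thrice-punctured sphere is isotopic to one [A]. A pants is the double of an ideal triangle. We call the sides of the triangle its *seams*, and the doubled altitudes its *loops*.

An *N-disk* is a pants that meets $R$ orthogonally in its three seams. Three kinds of pants will occur.

- A *crossing disk* is an N-disk whose punctures are a longitude of a crossing circle and two meridians of knot circles.
- A *longitudinal disk* is an N-disk whose punctures are longitudes of three distinct crossing circles.
- A *singly-separated disk* meets $R$ orthogonally in one loop. Its punctures are two meridians of one crossing circle and a longitude of another.

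A *separating pair* is a pair of disjoint pants whose union disconnects $M$.

Take two hyperbolic links, each consisting of a tangle closed into a ring by two strands, with an unknotted belt around those strands. Their *belted sum* [A] places both tangles in one ring with one belt. On complements, this cuts along the pants bounded by the belts and reglues isometrically, so the result contains a separating pair. An FAL is *$b$-prime* if its complement is not a belted sum.

The *canonical decomposition* cuts $M$ along all crossing disks that belong to a separating pair. In each component it then glues together the boundary pants that come from separating pairs, so as to create flat crossing disks.

The *nerve* $\Gamma$ of $L$, recalled in §2, is a simplicial triangulation of $S^2$. It has a *painted* edge $e$ for each crossing circle $C_e$, and each face has exactly one painted edge. Call a 3-cycle *splitting* if it has exactly one painted edge and does not bound a face. To *split* $\Gamma$ along such a cycle, cut the sphere along it and cap each side with a face. This gives two painted triangulations. A painted edge is *active* if it lies on a splitting cycle.

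### The theorems

**Theorem A** (canonical decomposition). *Let $n\ge3$. Each summand of the canonical decomposition of $M$ is a $b$-prime FAL complement, or the complement of the Borromean rings with at least one flat crossing circle. The nerves of the summands are obtained by splitting $\Gamma$ along all its splitting cycles.*

**Theorem B** (primality). *For $n\ge3$ the following are equivalent.*

1. *$L$ is $b$-prime.*
2. *$M$ has no separating pair.*
3. *$\Gamma$ has no splitting cycle. Equivalently, every non-trivial 3-edge cut of the dual graph $\Gamma^*$ is fully painted.*
4. *Each crossing circle bounds exactly one crossing disk.*

*If $L$ is a full augmentation of a twist-reduced, non-split, prime diagram, these are also equivalent to:*

5. *$L$ induces only trivial flype orbits (defined in §4).*

**Theorem C** (classification). *If $L$ is not the fully twisted Borromean rings, every pants not contained in $R$ is orthogonal to $R$ and is a crossing, longitudinal or singly-separated disk.*

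### The previous proof and what is new

These results are due to Morgan, Ransom, Spyropoulos, Trapp and Ziegler [MRSTZ, Theorems 3.1, 5.1, 5.2, 6.1 and Corollary 5.1]. I use the numbering of the arXiv version. Theirs is the only proof I know, and later work such as [MT] quotes it. It reaches Theorem A through seventeen intermediate statements. It also uses an orthogonality lemma of Knavel and Trapp [KT], two classification results of Yoshida [Y], and a gluing theorem of Harnois, Olson and Trapp [HOT].

What is new here is the proof. It has four intermediate statements and uses none of those outside results. There are three simplifications.

- **Use the reflection on the pants itself.** Every simple geodesic of a crossing disk lies in $R$ or is normal to $R$. A pants containing a normal one is $\iota$-invariant, and a pants has only two kinds of reflection. This replaces the analysis of polygons with finite vertices, and the use of [KT].
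- **Use one parity rule for all separating pairs.** Applied to two kinds of closed curve, it replaces the separate exclusion lemmas. Disjointness of crossing disks can be seen on a cusp torus, without [Y].
- **Read the summands off the nerve.** They have no splitting cycles by construction. We need neither [HOT] nor an argument carrying disks from the summands back to $M$.

Several ideas are kept from [MRSTZ]: studying intersections with crossing disks, counting area and punctures, associating disks and flypes to 3-cycles, slicing the polyhedra, and finding a splitting cycle beside a singly-separated disk. No result of that paper is assumed.

## 2. Standard facts

**The polyhedral model.** This is due to Agol and D. Thurston [L, Appendix]. See [P, §2] for the form used here, and [FP, §2] for the cusps.

**(M1)** The cubic graph $\Gamma^*$ is obtained from the diagram by collapsing each twist region to a painted edge along its axis, that is, through its crossing circle. Thus $\Gamma$ has $2n$ faces and $n+2$ vertices, and is a tetrahedron exactly when $n=2$. Every simplicial triangulation of $S^2$ with one painted edge in each face is the nerve of an FAL, with any choice of flat and twisted circles.

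**(M2)** There is a convex right-angled ideal polyhedron $P$ with a *white* face $a$ for each vertex $a$ of $\Gamma$, and an ideal vertex $ab$ for each edge $ab$. Each face $abc$ of $\Gamma$ gives a *shaded* triangular face with vertices $ab,bc,ca$. The ideal vertex $ab$ lies on the white faces $a,b$ and on two shaded faces. Each edge of $P$ lies in one face of each colour.

**(M3)** To obtain $M$, double $P$ along its white faces, calling the copies $P_+$ and $P_-$. At each painted edge $e$, glue the two doubled shaded triangles at $e$ to each other. They become the *standard* crossing disk $D_e$. This gluing joins $P_\pm$ to $P_\pm$ if $C_e$ is flat, and $P_\pm$ to $P_\mp$ if $C_e$ is twisted. The reflection $\iota$ exchanges $P_+$ and $P_-$, and $R$ is the union of the white faces. Put $D=\bigcup_e D_e$.

**(M4)** The horospherical section of $P$ at an ideal vertex $v$ is a rectangle. A segment joining its white sides doubles to a longitude of $C_v$ if $v$ is painted, and to a meridian of a knot circle otherwise. If $v$ is painted and $C_v$ is flat, the segment joining the midpoints of the shaded sides closes up to a meridian of $C_v$.

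**The geometry of a pants.** A pants has area $2\pi$. Its only properly embedded simple geodesics are its three seams and three loops. A non-trivial isometry that fixes a geodesic pointwise is therefore of one of two kinds.

**(I)** It exchanges the two triangles. Its fixed set is the three seams, and it preserves all six simple geodesics.

**(II)** It is the reflection in a loop $\beta$, which is its fixed set. It exchanges two punctures, so the only simple geodesics it preserves are $\beta$ and the seam crossing $\beta$.

Finally, two connected, properly embedded, totally geodesic surfaces coincide if they are tangent somewhere. Otherwise they meet transversely in disjoint simple geodesics.

## 3. The classification

For a 3-cycle $\tau=abc$ of $\Gamma$, let $\Delta_\tau\subset P$ be the ideal triangle with vertices $ab,bc,ca$. Let $S_\tau\subset M$ be its double.

**Lemma 1.** *A 3-cycle $\tau$ has one or three painted edges, and $S_\tau$ is accordingly a crossing or longitudinal disk. Its longitudinal punctures lie on the circles $C_e$ with $e\in\tau$ painted.*

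*Proof.* If a disk bounded by $\tau$ has $f$ faces and $i$ interior edges, then $3f=2i+3$, so $f$ is odd. The interior painted edges pair off faces, and the remaining faces correspond to the painted edges of $\tau$. So $\tau$ has an odd number of painted edges.

The sides of $\Delta_\tau$ lie in the white faces $a,b,c$. Put $ab$ at infinity in the upper half-space. Then $a$ and $b$ lie over parallel lines, and $c$ lies on the hemisphere over a circle tangent to both. The triangle $\Delta_\tau$ lies over the diameter joining the points of tangency, so it is orthogonal to $a$, $b$ and $c$.

If $\tau$ bounds a face, then $S_\tau$ is a standard crossing disk. Otherwise the sides of $\Delta_\tau$ are diagonals of white faces, and $S_\tau$ is an N-disk disjoint from $D$. Its punctures are given by (M4). ∎

**Lemma 2.** *Distinct N-disks are disjoint.*

*Proof.* Otherwise they cross along a simple geodesic, which runs into a cusp. A deep horospherical torus in that cusp meets $R$ in parallel Euclidean geodesics. The punctures of both disks are perpendicular to these geodesics. So the punctures are parallel and cannot cross. ∎

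Together with Lemma 1, the next statement proves Theorem C.

**Proposition 3.** *Suppose $L$ is not the fully twisted Borromean rings, and let $S\not\subset R$ be a pants. Then $\iota S=S$, and $S$ is either some $S_\tau$ or a singly-separated disk. In the latter case, if $n\ge3$, its longitudinal puncture lies on $C_e$ for an active edge $e$.*

*Proof.* We may assume $S\not\subset D$, so $S$ is transverse to $R$ and $D$. These surfaces cut $S$ into *pieces*. Each piece is a plane section of $P_+$ or $P_-$, so it is a convex polygon whose sides lie in distinct faces.

*Case 1: $S\cap D\not\subset R$.* The seams of $D$ lie in $R$, so $S$ contains a loop $\alpha$ of a standard crossing disk. This loop crosses $R$ perpendicularly. At the crossing point the tangent plane of $S$ contains the normal to $R$, so it is $\iota$-invariant. Hence $\iota S=S$. It follows that $S$ is orthogonal to $R$, and that $\iota|_S$ is a reflection with fixed set $S\cap R$.

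Since $S$ meets $D$, Lemma 2 shows that $S$ is not an N-disk. So $\iota|_S$ is of kind (II), and $S\cap R$ is a single loop $\beta$ of $S$. By (I), every component of $S\cap D$ is $\iota$-invariant. By (II), therefore, $\alpha$ is the seam of $S$ crossing $\beta$, and
$$S\cap(R\cup D)=\alpha\cup\beta .$$

These two geodesics cut $S$ into two quadrilaterals, exchanged by $\iota$. Let $Q$ be the one in $P_+$. It has an ideal vertex $q$ whose two sides cover the same half of $\alpha$. The opposite vertex $p$ is also ideal, and its two sides cover $\beta$.

Write $q=ab$. The sides at $q$ are the altitudes of the two shaded faces $abc$ and $abd$ at $q$. They are identified in $M$, so these two faces of $P_+$ are glued to each other. Thus $ab$ is painted and $C_{ab}$ is flat.

The feet of the altitudes lie on the white faces $c$ and $d$. These faces therefore contain the other two sides of $Q$, and so $p=cd$. The edges $ac,ad,bc,bd$ are unpainted, so Lemma 1, applied to $acd$, shows that $cd$ is painted. By (M4), the punctures of $S$ are two meridians of $C_{ab}$ and a longitude of $C_{cd}$. So $S$ is singly-separated.

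If $acd$ and $bcd$ both bound faces, then $\Gamma$ is a tetrahedron. Hence for $n\ge3$ one of them is splitting, and $cd$ is active.

*Case 2: $S\cap D\subset R$.* Now the pieces are cut out by the disjoint geodesics of $S\cap R$, so they are ideal polygons. The sides of each piece lie in distinct white faces, which form a cycle of $\Gamma$. A triangular piece is therefore some $\Delta_\tau$, and then $S=S_\tau$.

Suppose no piece is a triangle. Since $S$ has area $2\pi$, there is just one piece, a quadrilateral $Q$. So $S$ never passes between $P_+$ and $P_-$. It would do so on crossing the interior of a white face. It would also do so along a seam of a flat $D_e$: there it occupies two opposite wedges of the four around the seam, and these lie in different polyhedra. Hence each side of $Q$ is an edge of a shaded face that belongs to a twisted disk.

Let $w_1,\dots,w_4$ be the white faces containing the sides of $Q$, in cyclic order. The side in $w_i$ joins $w_{i-1}w_i$ to $w_iw_{i+1}$, so its shaded face is $w_{i-1}w_iw_{i+1}$. These four faces form a tetrahedron, which must be all of $\Gamma$. Both crossing circles are twisted, so $L$ is the excluded link. ∎

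## 4. Separating pairs and primality

**Proposition 4.** *Let $n\ge3$. The members of a separating pair are crossing or singly-separated disks. Their longitudinal punctures lie on the same circle $C_e$, and $e$ is active. Conversely, any two distinct crossing disks of one crossing circle form a separating pair.*

*Proof.* A single pants does not separate $M$, because it meets some cusp torus in an odd number of parallel essential curves. So the union $F=S_1\cup S_2$ of a separating pair is the common frontier of two regions. Therefore
$$\text{every closed curve transverse to }F\text{ meets it an even number of times.}\tag{$*$}$$

Join any two white faces by a generic arc through $P_+$, and double the arc. The resulting curve crosses $R$ just twice, once in each of the two faces. If $S_i\not\subset R$, then $\iota S_i=S_i$, so the curve meets $S_i$ in mirror-image pairs of points. By $(*)$, $F$ contains both faces or neither. Hence $F$ contains all white faces or none. The $n+2$ white faces have total area at least $5\pi$, while $F$ has area $4\pi$. So neither $S_i$ lies in $R$, and Proposition 3 applies to both.

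Now apply $(*)$ to a meridian of each crossing circle. It shows that $S_1$ and $S_2$ have their longitudinal punctures on the same circles. They cannot have three such punctures each, since they would then be the same disk $S_\tau$. So each has exactly one, on a common circle $C_e$. At least one $S_i$ differs from $D_e$. That one is singly-separated, or is $S_\tau$ with $\tau$ splitting. In either case $e$ is active.

Conversely, two distinct crossing disks of $C_e$ are disjoint by Lemma 2. Together with $C_e$ and their four puncture points they form a 2-sphere in $S^3$, which separates. ∎

A *ring* at a twist region $t$ is a cyclic decomposition of the diagram into $t$ and two tangles $T_1,T_2$, each joined to the next by two strands. The axis of $t$ must run along the ring, so that its crossing circle is a belt. The flype orbit that $L$ induces at $t$ is *non-trivial* if it has at least two flype tangles, that is, if there is a ring at $t$ in which both $T_i$ contain crossings.

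**Proof of Theorem B.** The two forms of (3) agree by planar duality and Lemma 1. By Proposition 3, the crossing disks of $C_e$ are $D_e$ and the disks $S_\tau$ for splitting cycles $\tau$ through $e$. This gives (3)⇔(4). Proposition 4 gives (3)⇒(2). A belted sum contains a separating pair, so (2)⇒(1).

Suppose $\tau$ is a splitting cycle with painted edge $e$. Then $\tau$ is a simple closed curve crossing $\Gamma^*$ in one painted and two unpainted edges, with more than one vertex of $\Gamma^*$ on each side. The painted edges form a perfect matching of $\Gamma^*$, so each side contains a whole painted edge. By (M1), $\tau$ gives a ring at the twist region of $e$ in which each $T_i$ contains a twist region. This flype orbit is non-trivial.

The ring also exhibits $L$ as a belted sum with belt $C_e$. The summands are obtained by replacing $T_1$ or $T_2$ by two parallel strands, keeping any half-twist at $e$ in just one summand. They are the FALs whose nerves result from splitting $\Gamma$ along $\tau$. This proves (1)⇒(3) and (5)⇒(3).

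Conversely, a non-trivial flype orbit gives a simple closed curve that cuts across $t$ and across the two strands joining $T_1$ to $T_2$. It does not cut across a second twist region, because the diagram is twist-reduced. So it crosses $\Gamma^*$ in one painted and two unpainted edges, with a whole painted edge on each side. It therefore defines a splitting cycle. This proves (3)⇒(5). ∎

Because (1) and (2) are equivalent, Theorem B is unchanged if belted sums are generalized to allow other isometric regluings of the pants.

## 5. The canonical decomposition

**Proof of Theorem A.** Split $\Gamma$ along a splitting cycle $\tau$ into $\Gamma'$ and $\Gamma''$. The triangle $\Delta_\tau$ meets $\partial P$ orthogonally along three diagonals of white faces. So it cuts $P$ into the right-angled polyhedra of $\Gamma'$ and $\Gamma''$, and becomes a shaded face of each.

Any other 3-cycle has pairwise adjacent vertices, so it lies in exactly one of $\Gamma'$ and $\Gamma''$. It bounds a face there if and only if it does in $\Gamma$. Splitting along all $k$ splitting cycles therefore gives nerves $\Gamma_0,\dots,\Gamma_k$ with no splitting cycles. Their polyhedra $P_0,\dots,P_k$ are the parts into which the corresponding disjoint triangles $\Delta_\tau$ cut $P$.

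By Propositions 3 and 4, the crossing disks that belong to a separating pair are the $S_\tau$ with $\tau$ splitting and the $D_e$ with $e$ active. Cutting $M$ along them leaves the doubles of the $P_j$, with their shaded faces as follows.

- At an inactive painted edge, both shaded faces lie in the same $P_j$, and their doubles remain glued as in $M$.
- At an active edge $e$ of $\Gamma_j$, the two doubled shaded faces are boundary pants coming from crossing disks of $C_e$. These disks are distinct, since the two sides of a member of a separating pair lie in different components. By Proposition 4, these are exactly the pairs that the canonical decomposition glues to make flat disks.

By (M3), the $j$th summand is thus the FAL complement with nerve $\Gamma_j$. Edges that were active in $\Gamma$ are now flat, and the other painted edges are unchanged.

If $\Gamma_j$ has at least three painted edges, this summand is $b$-prime by Theorem B. Otherwise $\Gamma_j$ is a tetrahedron. Since $n\ge3$, it is not $\Gamma$, so one of its faces was created by splitting. The painted edge of that face was active, and is now flat. The summand is then the complement of the Borromean rings with at least one flat crossing circle. ∎
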